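\documentclass[a4paper,11pt]{article}

\usepackage{fullpage}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{booktabs}
\usepackage[round]{natbib}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\calM}{\mathcal{M}}
\newcommand{\dist}{\mathtt{dist}}
\newcommand{\gdist}{\mathtt{ddist}}
\newcommand{\RV}{\mathrm{RV}}
\newcommand{\PV}{\mathrm{PV}}
\newcommand{\nmin}{n_{\min}}
\newcommand{\nmax}{n_{\max}}

\begin{document}

\title{\bf The distortion of distributed voting from one rounding inequality}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
When an election is held in districts, each district passes on only the name of its winner, and social welfare may be lost as a result. Filos-Ratsikas, Micha and Voudouris bounded this loss for every voting rule in terms of the rule's own distortion and, by a separate analysis, determined it exactly for Plurality. We derive both theorems from a single inequality with a one-line calculation. A local election rounds a vector of values to one of its large coordinates, and the inequality limits how much such a rounding can increase a linear function. A general rule rounds once, while Plurality rounds twice. The equality case supplies the matching instances. The same proof also sharpens the bound for general rules to the best possible one.
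\end{abstract}

\section{Introduction}\label{sec:intro}

Many collective decisions are made in stages: groups of voters first settle on one option each, and the final choice is made among these options. Every stage replaces detailed preferences by a single name. The welfare lost in this way is measured by the \emph{distortion}, the worst-case ratio between the welfare of the best option and that of the chosen one.

\citet{FMV20} gave tight bounds on the distortion of such elections. Their proof for general rules sorts the districts into three classes according to their winners, estimates each class, and recombines the estimates; weighted districts receive an argument of their own. The resulting theorem is too weak for Plurality, so the analysis is carried out again, now also sorting the voters within a district. Yet the final formulas are very much alike, which suggests the following question:
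\begin{center}
\emph{Is there one inequality behind all of these bounds?}
\end{center}

\subsection{Our Setting and Contribution}

We work in the model of \citet{FMV20}: there are $n$ voters with unit-sum values for $m$ alternatives, divided into $k$ districts that may be symmetric, unweighted or unrestricted. We give a short proof of their main theorem, the bound for general rules (their Theorem~3.1), and of their exact bounds for Plurality (their Theorem~4.1), for all three types of districts and with no loss in any constant. Table~\ref{tab:overview} lists the results.

The proof views a local election as a \emph{rounding} that moves all the value in a district onto its winner. Lemma~\ref{lem:rounding} says that if we put suitable prices on the alternatives, then rounding raises the total price by a bounded factor. One choice of prices bounds the welfare of the overall winner, and another bounds the lead of any rival. This shortens the earlier analysis in three ways.
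\begin{itemize}
\item The class-by-class estimates and their recombination are replaced by the lemma, which mentions neither districts nor the optimal alternative. One calculation serves all three types of elections (Section~\ref{sec:general}).
\item Plurality needs no estimates of its own. The lemma has the same linear function on both sides, so it can be iterated, and Plurality is two consecutive roundings (Section~\ref{sec:plurality}).
\item The tight instances need no welfare computations. They are assembled from vectors for which the lemma holds with equality.
\end{itemize}
Our bound for general rules is attained for every value $\gamma$ of the distortion of the rule. It improves on the original when $\gamma>1$ and $k\ge2$. For completeness, we also reprove that no rule does better than Range Voting (their Theorem~3.3). We do not revisit their asymptotic lower bound for other ordinal rules or their results on districting.

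\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.3}
\begin{tabular}{ll}
\toprule
rule & tight bound \\
\midrule
distortion $\gamma$ & $\gamma+\frac{1+(m-1)\gamma}{\gamma+1}\bigl(\gamma(r-1)+\rho\bigr)$ \\
Range Voting & $1+\frac m2\,(r-1+\rho)$ \\
Plurality & $1+\frac{m^2}{4}\,(3r-1+\rho)$ \\
\bottomrule
\end{tabular}
\qquad
\begin{tabular}{ll}
\toprule
type & $\rho$ \\
\midrule
symmetric & $1$ \\
unweighted & $\nmax/\nmin$ \\
unrestricted & $r-1$ \\
\bottomrule
\end{tabular}
\caption{The bounds proved in this paper. Here $\nmin$ and $\nmax$ are the smallest and largest district sizes, and $r=n/\nmin$. In symmetric elections $r=k$.}
\label{tab:overview}
\end{table}

\subsection{Related Work}

Distortion was introduced by \citet{PR06}; see \citep{AFSV21} for a survey. Without districts, Plurality has distortion $\Theta(m^2)$ \citep{CP11,CNPS17}. \citet{CP11} treat a ballot as the image of a vector of values, and their upper bound uses the pigeonhole principle twice to show that the winner has welfare at least $n/m^2$. Our first choice of prices reproduces that argument.

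The closest work is \citep{FMV20} itself, and we know of no other proof of its upper bounds. We keep its overall plan of bounding the winner's welfare from below and the rival's from above. For $\gamma=1$ our extremal instances are also theirs, although we obtain and verify them differently.

\citet{FV24} quote these upper bounds and show that, for symmetric districts, other deterministic ways of combining the local winners are asymptotically no better, assuming a unanimous local rule in the cardinal case. They also prove a composition theorem for the mechanism that picks a local winner uniformly at random. Stage-by-stage guarantees are known for metric preferences as well \citep{AFV22,BLSS24}. Finally, \citet{BLLZ16} study how districts misrepresent voting scores, which for Plurality is close to the second of our two roundings. Our proofs use none of these results.

\section{Preliminaries}\label{sec:prelim}

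Let $\calM$ be a set of $m\ge2$ alternatives. All vectors are indexed by $\calM$. We write $e_j$ for the unit vector of alternative $j$, $\mathbf 1$ for the all-ones vector, and $|x|=\sum_j x_j$ for the \emph{mass} of a nonnegative vector $x$.

\subsection{District-based Elections}

Each of $n$ voters has a \emph{valuation}, which is a nonnegative vector of mass $1$. The voters are partitioned into $k$ nonempty districts, and district $d$ has $n_d$ voters and a positive weight. A \emph{voting rule} $f$ maps each list of valuations to an alternative. Applying $f$ in every district gives the \emph{local winners}. The \emph{overall winner} is an alternative whose districts have the largest total weight, with ties broken arbitrarily.

An election is \emph{unweighted} if all weights are equal, and \emph{symmetric} if all sizes are equal too. \emph{Unrestricted} elections may have any sizes and weights. Let $\nmin=\min_d n_d$ and $\nmax=\max_d n_d$, and put
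\[
r=\frac{n}{\nmin},\qquad
\rho=\begin{cases}
\nmax/\nmin & \text{for symmetric and unweighted elections,}\\
r-1 & \text{for unrestricted elections.}
\end{cases}
\]

\subsection{Social Welfare and Distortion}

We describe an election by two vectors of mass $n$. The \emph{welfare vector} $s$ is the sum of all valuations, so $s_j$ is the social welfare of $j$. The \emph{population vector} $p$ has as its entry $p_j$ the number of voters who live in districts won by $j$.

The \emph{distortion} $\dist(f)$ is the supremum, over lists of at most $n$ valuations, of the largest welfare divided by the welfare of the alternative that $f$ elects.\footnote{\citet{FMV20} use exactly $n$ voters and take distortion to be nondecreasing in the number of voters, which gives the same quantity.} For a given type of election and given district sizes, the \emph{distributed distortion} $\gdist(f)$ is the supremum of $\max_b s_b/s_a$ over all such elections and all their possible overall winners $a$. A ratio with denominator zero is infinite.

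\subsection{Voting Rules}

\emph{Range Voting} ($\RV$) elects an alternative of largest welfare, so $\dist(\RV)=1$. Under \emph{Plurality Voting} ($\PV$), each voter casts a ballot for an alternative that she values most, and an alternative with the most ballots is elected. Our upper bounds hold however ties are resolved. As in \citep{FMV20}, lower bounds may resolve them in the worst way.

\section{General Voting Rules}\label{sec:general}

We begin with the main theorem. Parts (i)--(iii) are Theorem~3.1 of \citet{FMV20}.

\begin{theorem}\label{thm:general}
Let $f$ be a voting rule with $\dist(f)=\gamma<\infty$, and let $\mu=1+(m-1)\gamma$. Then
\begin{equation}\label{eq:main}
\gdist(f)\le\gamma+\frac{\mu}{\gamma+1}\bigl(\gamma(r-1)+\rho\bigr).
\end{equation}
In particular, $\gdist(f)$ is at most
\begin{itemize}
\item[\em (i)] $\gamma+\frac{\gamma^2mk}{\gamma+1}$ for symmetric elections;
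\item[\em (ii)] $\gamma+\frac{\gamma^2m}{\gamma+1}\bigl(\frac{n+\nmax}{\nmin}-1\bigr)$ for unweighted elections;
\item[\em (iii)] $\gamma+\gamma m\bigl(\frac{n}{\nmin}-1\bigr)$ for unrestricted elections.
\end{itemize}
\end{theorem}

The proof uses one definition and one inequality.

\begin{definition}[Rounding]
Fix $\gamma\ge1$. To \emph{round} a nonnegative vector $x$ is to replace it by $|x|\,e_j$, for some $j$ such that $x_h\le\gamma x_j$ for all $h$. We write $x\to y$ if $y$ is obtained by splitting $x$ into a sum of nonnegative vectors and rounding each summand.
\end{definition}

\begin{lemma}\label{lem:rounding}
Let $c$ be a vector of prices with $z$ entries equal to $0$ and all other entries in $[1,\lambda]$, where $\lambda=1+z\gamma$. If $x\to y$, then $c\cdot y\le\lambda\,(c\cdot x)$.
\end{lemma}

\begin{proof}
By linearity it suffices to treat a single summand, so let $y=|x|\,e_j$. We may assume $c_j>0$. Together, $j$ and the $z$ free alternatives hold mass at most $\lambda x_j$ in $x$. Each alternative $h$ in the remaining set $H$ has $c_j\le\lambda c_h$. Hence
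\[
c\cdot y=c_j|x|\le\lambda c_jx_j+\sum_{h\in H}\lambda c_hx_h=\lambda\,(c\cdot x).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $a$ be the overall winner and let $b\ne a$. Whatever the rule,
\begin{equation}\label{eq:count}
n/p_a\le r\qquad\text{and}\qquad p_b/p_a\le\rho .
\end{equation}
The first bound holds because $a$ wins some district. The second follows from $p_b\le n-p_a$ in unrestricted elections, and otherwise from the fact that $b$ wins no more districts than $a$.

Each local election rounds the sum of the valuations in its district, so $s\to p$. Apply Lemma~\ref{lem:rounding} with the prices $e_a$, for which $\lambda=\mu$, and with the prices $c=\mathbf 1+\gamma e_a-e_b$, for which $\lambda=\gamma+1$. This gives
\begin{equation}\label{eq:once}
s_a\ge\frac{p_a}{\mu},\qquad
s_b-\gamma s_a=n-c\cdot s\le n-\frac{c\cdot p}{\gamma+1}=\frac{\gamma(n-p_a)+p_b}{\gamma+1}.
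\end{equation}
The last expression is nonnegative, so we may divide the second bound by the first. By \eqref{eq:count}, this proves \eqref{eq:main}. Parts (i) and (ii) follow from $\mu\le\gamma m$ and $\rho\le\gamma\rho$, and part (iii) from $\mu\le\gamma m$ and $\rho=r-1$.
\end{proof}

Setting $\gamma=1$ gives the bound for Range Voting.

\begin{corollary}\label{cor:RV}
$\gdist(\RV)\le1+\frac m2(r-1+\rho)$.
\end{corollary}

We turn to tightness. \emph{In all lower bounds for symmetric and unweighted elections we assume $2\le k\le m$}; the constructions in \citep{FMV20} need $2\le k<m$. Order the alternatives with $a$ first and $b$ last. Let $f_\gamma$ elect the first alternative whose welfare is within a factor $\gamma$ of the largest, so that $f_1$ is Range Voting.

\begin{theorem}\label{thm:tight}
For every $\gamma\ge1$ and all district sizes, $\dist(f_\gamma)=\gamma$ and $f_\gamma$ satisfies \eqref{eq:main} with equality.
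\end{theorem}

\begin{proof}
We first choose local winners that make \eqref{eq:count} tight. Assign a smallest district to $a$. In the unrestricted case, give it more than half of the total weight and assign all other districts to $b$. Otherwise, assign a largest remaining district to $b$, and the other $k-2$ districts to distinct further alternatives. In both cases $a$ can be the overall winner, $p_a=\nmin$, and $p_b=\rho p_a$.

Next we make the lemma tight. Let $u^a$ be the valuation with value $1/\mu$ for $a$ and $\gamma/\mu$ for every other alternative, and let $u^j=(e_j+\gamma e_b)/(\gamma+1)$ for $j\ne a$. For $c=\mathbf 1+\gamma e_a-e_b$ we have $c\cdot u^a=1$ and $c\cdot e_b=0$. Therefore
\begin{equation}\label{eq:equality}
e_a\cdot e_j=\mu\,(e_a\cdot u^j)\qquad\text{and}\qquad c\cdot e_j=(\gamma+1)\,(c\cdot u^j)\qquad\text{for all }j\in\calM .
\end{equation}
Give the valuation $u^j$ to every voter in a district assigned to $j$. Then $f_\gamma$ elects $j$ there, and by \eqref{eq:equality} both bounds in \eqref{eq:once} are equalities. Finally, $\dist(f_\gamma)\le\gamma$ by definition, and the district of $a$ attains this value.
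\end{proof}

We close the section by showing that no rule improves on Corollary~\ref{cor:RV}; nothing else in the paper depends on this. For unanimous rules, it is enough to take $\gamma=1$ above and move each $u^j$ slightly towards $e_j$. This is the argument of \citet{FMV20}, who regard unanimity as no loss of generality. Since improving a local winner can change the overall winner for the worse, we give a proof that avoids this reduction.

\begin{theorem}\label{thm:all}
If a rule $f$ ever elects an alternative of zero welfare, then its distortion is infinite on some symmetric election with $k$ districts. Every other rule $f$ has $\gdist(f)\ge1+\frac m2(r-1+\rho)$ for all district sizes.
\end{theorem}

\begin{proof}
For the first claim, take $k$ copies of the offending district, as in \citep{FV24}. For the second, we give all voters of a district the same valuation. A smallest district, numbered $1$, gets $\mathbf 1/m$; call its winner $a$. In the unrestricted case, give this district more than half of the weight and give all others $e_b$ for some $b\ne a$. The ratio is then $1+m(r-1)$, as required.

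In the other cases, let district $2$ have size $\nmax$. Take a district $d\ge3$ and an unordered pair $\{b,h\}$ of alternatives. On the segment from $e_b$ to $e_h$ the district elects only $b$ or $h$, and both occur. Hence some point $x(d,\{b,h\})$ of the segment lies in the closures of both winning sets. Draw distinct $b,h_3,\dots,h_k\in\calM\setminus\{a\}$ uniformly at random. By the symmetry between $b$ and $h_d$, the $b$-coordinate of $x(d,\{b,h_d\})$ has mean $1/2$. So, for some draw, these points give $b$ welfare at least $\frac12\sum_{d\ge3}n_d$.

Give district $2$ the valuation $e_b$. Give each district $d\ge3$ a valuation on its segment, arbitrarily close to $x(d,\{b,h_d\})$, at which $h_d$ wins. All local winners are distinct, so $a$ can be the overall winner. We have $s_a=\nmin/m$ and, in the limit, $s_b\ge s_a+\frac12(n-\nmin+\nmax)$, which gives the claimed ratio.
\end{proof}

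\section{Plurality Voting}\label{sec:plurality}

Substituting $\dist(\PV)=\Theta(m^2)$ into Theorem~\ref{thm:general} would lose a factor of order $m$. Instead, we use the lemma twice with $\gamma=1$. The result is Theorem~4.1 of \citet{FMV20}; we make explicit the divisibility conditions that their lower-bound instances also require.

\begin{theorem}\label{thm:PV}
We have $\gdist(\PV)\le1+\frac{m^2}{4}(3r-1+\rho)$, and this bound equals
\begin{itemize}
\item[\em (i)] $1+\frac{3m^2k}{4}$ for symmetric elections;
\item[\em (ii)] $1+\frac{m^2}{4}\bigl(\frac{3n+\nmax}{\nmin}-1\bigr)$ for unweighted elections;
\item[\em (iii)] $1+m^2\bigl(\frac{n}{\nmin}-\frac12\bigr)$ for unrestricted elections.
\end{itemize}
It is attained whenever $m$ divides $\nmin$ and, in parts (i) and (ii), the $k-2$ districts other than a smallest and a largest one have even size.
\end{theorem}

\begin{proof}
Let $\gamma=1$, so that $\mu=m$.

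\medskip\noindent\textbf{Upper bound.}
Let $a$ be the overall winner, let $b\ne a$, and let $q$ be the vector of total ballot counts. Each voter rounds her valuation to a ballot, and each district rounds the sum of its ballots to its winner. Thus $s\to q\to p$. Applying Lemma~\ref{lem:rounding} to both steps, with the prices $e_a$ and $c=\mathbf 1+e_a-e_b$, gives
\begin{equation}\label{eq:twice}
s_a\ge\frac{p_a}{m^2},\qquad
s_b-s_a=n-c\cdot s\le n-\frac{c\cdot p}{4}=\frac{3n-p_a+p_b}{4}.
\end{equation}
As before, divide and use \eqref{eq:count}.

\medskip\noindent\textbf{Lower bound.}
Assign the districts as in the proof of Theorem~\ref{thm:tight}, and break all ties by the order used there. In a district $d$ assigned to $j$, let a fraction $u^j_h$ of the voters have valuation $u^h$, for each $h\in\calM$. The divisibility conditions make this possible. A voter with valuation $u^h$ votes for $h$, so the ballots of the district sum to $n_du^j$ and it elects $j$. Every rounding in both steps takes a multiple of some $u^h$ to the same multiple of $e_h$. By \eqref{eq:equality}, both bounds in \eqref{eq:twice} are equalities, and so are those in \eqref{eq:count} by the choice of local winners.
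\end{proof}

\section{Conclusion and Possible Extensions}

We have derived the worst-case bounds for general rules, Range Voting and Plurality from one inequality about rounding. The proof also explains their constants. With $\gamma=1$, each stage costs a factor $m$ under the first prices and a factor $2$ under the second. One stage therefore gives the coefficient $m(1-\frac12)$, and two stages give $m^2(1-\frac14)$.

The argument extends to deeper hierarchies. Suppose that the voters cast ballots, and that units at successive levels, up to the $k$ districts, each elect the alternative whose subunits have the largest total population. If there are $t$ roundings in all, then replacing $m^2$ and $4$ in \eqref{eq:twice} by $m^t$ and $2^t$ bounds the distortion by $1+(m/2)^t\bigl((2^t-1)r-1+\rho\bigr)$. It would be interesting to see whether other prices give equally short proofs when each district reports a ranking instead of a single winner.

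\end{document}
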